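\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ur}{\mathring U}
\newcommand{\er}{\mathring\eta}
\newcommand{\dd}{\mathrm d}
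\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{Sharp Local Well-posedness and Incompressible Limit of Free-Boundary Compressible Elastodynamics under the Mixed Stability Condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study 3D compressible neo-Hookean elastodynamics with a free boundary and no surface tension. We prove existence and uniqueness in $H^s$ for every real $s>3$, assuming that at each boundary point either the Rayleigh--Taylor sign condition or the non-collinearity condition holds. No derivative is lost. The lifespan and the bounds are uniform in the Mach number $\eps$, which gives the incompressible limit. If non-collinearity holds everywhere, then $s>5/2$ suffices, and the divergence of the initial velocity need only be $O(\eps)$ instead of $O(\eps^2)$.

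We also show that the exponent $3$ and the order $O(\eps)$ are sharp. The first theorem fails for $27/10<s<3$, already for the Euler equations. The second fails if $O(\eps)$ is replaced by any larger order; in particular, there are no uniform Sobolev estimates for ill-prepared data. Both failures come from a parametric resonance between sound waves and surface waves.
\end{abstract}

\tableofcontents

\section{Introduction}

Let an inviscid isentropic elastic medium occupy
$\DD_t=\{(x',x_3)\in\T^2\times\R: f_-(t,x')<x_3<f_+(t,x')\}$, where $\T=\R/2\pi\mathbb Z$ and both boundary components are free. Let $u$ be the velocity, $F_j$ the columns of the deformation tensor, $h$ the enthalpy and $\rho=\exp e(h)$ the density. With $D_t=\p_t+u\cdot\nabla$ and $X_j=F_j\cdot\nabla$, the equations are
\begin{equation}\label{eq}
\begin{cases}
D_tu+\nabla h=\sum_jX_jF_j,\qquad D_tF_j=X_ju&\text{in }\DD_t,\\
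D_te(h)+\dive u=0,\qquad X_je(h)+\dive F_j=0&\text{in }\DD_t.
\end{cases}
\end{equation}
Primes denote horizontal components and $\TP=(\p_1,\p_2)$. For $f=f_\pm$ the boundary conditions are
\begin{equation}\label{bc}
\p_tf+u'\cdot\TP f=u_3,\qquad F_j'\cdot\TP f=F_{3j},\qquad h=0.
\end{equation}
The Mach number $\eps\in(0,1]$ enters through
\[
e(h)=E(\eps^2h),\qquad E\in C^\infty(\R),\quad E(0)=0,\quad E'>0.
\]
Setting $\eps=0$ gives the incompressible problem. By a \emph{solution} we mean one with $f,u,F,h\in L^\infty_tH^s$ and $f_+>f_-$.

\paragraph*{Stability conditions}
Let $N=\pm(-\TP f_\pm,1)$. On the boundary define $\fa$ and $\mu$ by
\[
\nabla h=-\fa N,\qquad \mu=\det\sum_jF_j'\otimes F_j'=|N|^{-2}\sum_{i<j}|F_i\times F_j|^2 .
\]
The Rayleigh--Taylor sign condition is $\fa>0$, and the non-collinearity condition is $\mu>0$. The \emph{mixed stability condition} is $\max(\fa,\mu)>0$ at every point. It allows, for instance, $\fa=\cos2x_1$ and $\mu=\sin^2x_1$, for which neither of the first two conditions holds on the whole boundary.

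\paragraph*{Compatibility conditions}
For $s>5/2$ write $s=m+\sigma$, where $m\ge2$ is an integer and $0<\sigma\le1$. Let $h_k$ be the value of $D_t^kh$ at $t=0$ computed from the equations. We call $H^s$ data \emph{admissible} if they satisfy the constraints on $F_j$ in \eqref{eq}--\eqref{bc} and
\begin{equation}\label{cc}
h_0,\dots,h_{m-1}\in H^1_0,\qquad h_m\in\widetilde H^\sigma:=[L^2,H_0^1]_\sigma .
\end{equation}
For $\sigma\ne1/2$ this says that $h_k$ vanishes on the boundary when $k<s-1/2$. For $\sigma=1/2$, $\widetilde H^\sigma$ is the space $H^{1/2}_{00}$ of \cite{LM}. We always measure $D_t^mh$ in the norm of $\widetilde H^\sigma$.

\subsection{History and background}

For a compressible liquid without elasticity, local existence is due to Lindblad \cite{Lind}. Lindblad--Luo \cite{LL} obtained estimates uniform in the sound speed. Constructions without loss of derivatives are given in Ginsberg--Lindblad--Luo \cite{GLL} and C.~Luo--J.~Zhang \cite{LZ}. Recently T.~Luo--R.~Zhang \cite{LRZ} proved Hadamard well-posedness in bounded domains for $s>3$, with the velocity and the surface in $H^s$, $h\in H^{s+1/2}$ and $\dive u\in H^{s-1/2}$. They leave the optimal regularity open. For incompressible liquids one can take any $s>5/2$ \cite{WZZZ,IPTT}.

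For \eqref{eq}--\eqref{bc}, Trakhinin \cite{Tr} proved local existence by Nash--Moser iteration when $\fa>0$ everywhere or $\mu>0$ everywhere. He also showed that the problem with frozen coefficients is ill-posed when both conditions are violated, and he left the mixed case open. Its incompressible version was settled by Gu--Wang \cite{GW} and Li--Wang--Zhang \cite{LWZ}.

Our starting point is the theorem of J.~Zhang \cite{Z}. It gives well-posedness in $H^4$ without loss, uniformly in $\eps$, when $\fa>0$ everywhere and $\dive u_0=O(\eps^2)$. For a fixed boundary, J.~Wang--J.~Zhang \cite{WZ} later obtained uniform estimates with no preparation of the data. It is therefore natural to ask whether the free-boundary problem is well-posed under the mixed condition, for all $s>5/2$, and uniformly in $\eps$ for general data. We prove that the mixed condition suffices, and we show that the other two extensions are false.

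\subsection{Main results}

Write $U=(u,F_1,F_2,F_3)$, and let $\|\cdot\|_r$ and $|\cdot|_r$ be the interior and boundary $H^r$ norms. For $\lambda\in\{\eps,1\}$ set $\omega_0=1$ and $\omega_k=\lambda\eps^{k-1}$ for $k\ge1$. Define
\begin{equation}\label{energy}
[g]_r=\sum_{0\le k<r+1}\omega_k\|D_t^kg\|_{r-k},\qquad \EE=|f|_s+\|U\|_s+[h]_s .
\end{equation}

\paragraph*{1. Local well-posedness}
\begin{thm}\label{lwp}
Consider admissible data with $\EE(0)\le M$ and $f_+-f_-\ge c_0>0$, in one of the following cases:
\begin{itemize}
\item[(M)] $s>3$, $\lambda=1$, and $\max(\fa,\mu)\ge c_0$ on the initial boundary;
\item[(N)] $s>5/2$, $\lambda=\eps$, and $\mu\ge c_0$ on the initial boundary.
\end{itemize}
There are $T,C>0$, depending only on $s,E,M,c_0$, such that \eqref{eq}--\eqref{bc} has a unique solution on $[0,T]$, and $\sup_{[0,T]}\EE\le C$. In case (N) we also have $|f|_{s+1/2}\le C$.
\end{thm}

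\begin{rmk}
For $s=4$ and $\lambda=1$ the weights in $[h]_s$ are those of \cite{Z}. If $\sigma\neq1/2$, only the first terms of $[h(0)]_s$ need to be assumed bounded, since the others are then bounded recursively through \eqref{wk} below. Given bounds for $|f|_s$, $\|U\|_s$ and $\|h\|_s$, the hypothesis on $[h(0)]_s$ amounts to
\[
\|\dive u_0\|_{s-1}=O(\eps^2),\ \ \|h_2\|_{s-2}=O(\eps^{-1})\quad\text{in case (M)},\qquad
\|\dive u_0\|_{s-1}=O(\eps)\quad\text{in case (N)}.
\]
\end{rmk}

\paragraph*{2. Incompressible limit}
Functions on different domains are compared in the coordinates \eqref{graph}.
\begin{thm}\label{limit}
Take a sequence of data as in Theorem \ref{lwp}, with fixed $s,M,c_0$ and with Mach numbers $\eps_n\to\eps_\infty\in[0,1]$. Suppose that the initial values of $(f,U,\rho)$ converge in $L^2$. Then, for all $s'<s$, $(f,U,\rho)$ converges in $C([0,T];H^{s'})$ to the unique solution with Mach number $\eps_\infty$ and the limiting data. The enthalpies converge weakly-$*$ in $L^\infty H^s$, and in case (M) also in $C([0,T];H^{s'})$.
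\end{thm}

\paragraph*{3. Sharpness of the regularity}
The next two theorems concern the bound
\begin{equation}\label{K}
\sup_{0\le t\le T}\big(|f|_s+\|U\|_s+\|\rho\|_s\big)\le K .
\end{equation}
\begin{thm}\label{sharps}
Let $E(h)=h$, $\eps=1$ and $27/10<s<3$. There is $M$ with the following property. For all $K,T>0$ there are smooth admissible data with $F=0$, $f_\pm=\pm1$, $\fa=1$ and $\EE(0)\le M$ for which no solution on $[0,T]$ satisfies \eqref{K}.
\end{thm}

\paragraph*{4. Sharpness of the preparation}
\begin{thm}\label{sharpe}
Let $s>5/2$ and $E'(0)=1$. There is $M$ with the following property. For all $K,T>0$ there are $B>0$, a sequence $\eps\to0$, and smooth data, compatible to all orders, with
\[
\mu=1,\qquad h_0=0,\qquad |f|_s+\|U\|_s\le M,\qquad \|\dive u_0\|_{s-1}\le B\eps,
\]
for which no solution on $[0,T]$ satisfies \eqref{K}.
\end{thm}

Thus in case (N) one cannot replace $O(\eps)$ by $B_\eps\eps$, however slowly $B_\eps\to\infty$.

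\begin{rmk}
For $F=0$, Theorem \ref{lwp} needs half a derivative less on $h$ and $\dive u$ than \cite{LRZ}. On the other hand, we treat only graph domains, and we prove continuous dependence only in $H^{s'}$ with $s'<s$. We do not decide the endpoint $s=3$, or whether the weight $\lambda=1$ is optimal in case (M).
\end{rmk}

\subsection{Strategy of the proof}

We combine the wave equation for $h$, as in \cite{Lind,GLL,Z}, the div-curl system of \cite{Tr,Z}, and Alinhac's good unknown \cite{Al} in smoothed graph coordinates, as in \cite{MR}. As in \cite{GW,LWZ}, the boundary energy is of lower order where $\mu>0$. Three further ingredients are needed.

\paragraph*{The Taylor coefficient}
The boundary energy requires $D_t\fa\in L^1_tL^\infty$. Sobolev embedding gives this only for $s>7/2$. We gain half a derivative from the hidden boundary regularity of the Dirichlet wave equation \cite{LLT}, in a form that is uniform in $\eps$.

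\paragraph*{Artificial elasticity}
When $\mu>0$ the surface gains half a derivative and a fixed-point argument closes. In the mixed case we add two small columns $F_4,F_5$ that make $\mu$ positive. This preserves the structure of the equations, so neither tangential smoothing of the flow map nor correction terms are needed. Our estimates do not use the divergence equations in \eqref{eq}, which are recovered at the end.

\paragraph*{Parametric resonance}
A sound wave reflecting from the surface makes $\fa$ oscillate. This excites surface waves of half its frequency, as in Faraday's experiment \cite{BU}. We detect the instability in the nonlinear equations by integrating the density against a harmonic function, which removes the pressure exactly.

\subsection{Organisation of the paper}

Section \ref{s2} collects the tools. Sections \ref{s3} and \ref{s4} treat the approximation system. Theorems \ref{lwp} and \ref{limit} are proved in Sections \ref{s5} and \ref{s6}, and the sharpness theorems in Section \ref{s7}.

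\medskip\noindent\textbf{List of notations.}
\begin{itemize}
\item $\Omega=\T^2\times(-1,1)$ and $\Gamma=\p\Omega$. Boundary integrals are taken with respect to $dx'$ on both components. Sobolev spaces on domains are defined by restriction.
\item $s_*=s$ in case (M) and $s_*=s+1/2$ in case (N). In both cases $s_*>3$.
\item $C_0$ is a constant depending only on $s,E,M,c_0$.
\item $\chi$ is a radial cutoff supported in the unit ball, with $0\le\chi\le1$ and $\chi=1$ near $0$.
\item $[\Lambda,A]B=\Lambda(AB)-A\Lambda B$ and $[\Lambda,A,B]=[\Lambda,A]B-B\Lambda A$. A bilinear expression in $A,B$ is written $A*B$.
\end{itemize}

\section{Preliminary lemmas}\label{s2}

\subsection{Sobolev inequalities}

We use Moser's inequalities, and the invariance of $H^r$, $-1\le r\le s$, under $H^s$ diffeomorphisms. In dimension $d$ we use the standard product rule
\begin{equation}\label{prod}
H^{r_1}\cdot H^{r_2}\subset H^r\qquad\text{if } r_1+r_2>0,\quad r\le\min(r_1,r_2),\quad r<r_1+r_2-d/2 .
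\end{equation}
In particular, $H^{s-1-i}\cdot H^{s-1-j}\subset H^{s-1-i-j}$ on $\Omega$ if $i,j\ge0$ and $i+j\le m$. Since $\eps\le\lambda\le1$,
\begin{equation}\label{weights}
\omega_{i+j}\le\omega_i\omega_j,\qquad \eps\omega_k\le\omega_{k+1}\le\omega_k .
\end{equation}
Hence, uniformly in $\eps$, the norms $[\cdot]_s$ and $[\cdot]_{s-1}$ define algebras on which smooth functions act, and $[AB]_{s-2}\lesssim[A]_{s-1}[B]_{s-2}$. The same holds if the sum in \eqref{energy} is truncated.

\begin{lem}[Commutators]\label{comm}
Let $\Lambda$ be a horizontal Fourier multiplier whose symbol satisfies $|p|+\langle\xi\rangle|\nabla p|\lesssim\langle\xi\rangle^r$, and let $q>1+d/2$. On $\Omega$ $(d=3)$ and on $\T^2$ $(d=2)$,
\[
\|[\Lambda,A]B\|_0\lesssim\|A\|_{\max(q,r)}\|B\|_{r-1}\quad(r\ge1),\qquad
\|[\Lambda,A,B]\|_0\lesssim\|A\|_{\max(q,r-1)}\|B\|_{r-1}\quad(r\ge2).
\]
\end{lem}
\begin{proof}
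Extend $A,B$ to a torus. We have
\[
|p(\xi+\zeta)-p(\zeta)|\lesssim\langle\xi\rangle^r+\langle\xi\rangle\langle\zeta\rangle^{r-1},\qquad
|p(\xi+\zeta)-p(\xi)-p(\zeta)|\lesssim\langle\xi\rangle^{r-1}\langle\zeta\rangle+\langle\xi\rangle\langle\zeta\rangle^{r-1}.
\]
Replace the Fourier coefficients of $A,B$ by their moduli and apply \eqref{prod}.
\end{proof}

Finitely many prescribed time derivatives $g_k\in H^{r-k}(\Omega)$ at $t=0$ are realised, after extension, by the lifting
\begin{equation}\label{lift}
g=\sum_k\frac{t^k}{k!}\chi(t\langle D\rangle)g_k .
\end{equation}
The norms $\|\p_t^ig\|_{r-i}$ and $\|\int_0^tg\|_{r+1}$ are bounded by $C\sum_k\|g_k\|_{r-k}$.

\subsection{Graph and Lagrangian coordinates}

The \emph{graph coordinates} $z\in\Omega$ are given by
\begin{equation}\label{graph}
\Phi(t,z)=(z',\varphi(t,z)),\qquad \varphi=\sum_\pm\frac{1\pm z_3}2e^{-\varsigma(1\mp z_3)|\TP|}f_\pm .
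\end{equation}
We fix $\varsigma>0$, in terms of bounds for $|f|_{s-1/2}$ and $(f_+-f_-)^{-1}$, so that $\p_3\varphi\ge(f_+-f_-)/4$. Then $\|\varphi\|_{r+1/2}\lesssim|f|_r$ for $r\ge0$.

The \emph{Lagrangian coordinates} $y\in\Omega$ are given by the flow map $\eta$, with $\eta_0=\Phi(0)$. There $D_t$ is the time derivative. Since $[D_t,X_j]=0$, each $X_j$ is a time-independent vector field tangent to $\Gamma$. Its coefficients $(\p\eta_0)^{-1}F_j(0)$ lie in $H^{s_*-1/2}$. Here we used that, for any function $\phi$ on $\T^2$,
\begin{equation}\label{mu}
\mu\,\TP\phi=\operatorname{adj}\Big(\sum_iF_i'\otimes F_i'\Big)\sum_jF_j'\,(F_j'\cdot\TP\phi).
\end{equation}
By \eqref{bc}, $\mu\TP f$ is therefore a polynomial in the trace of $F$. If $\mu$ is bounded below, then $|f|_{s+1/2}$ is bounded in terms of $|f|_{s-1/2}$ and $\|F\|_s$.

From now on $j$ may run from $1$ to $3$ or from $1$ to $5$. Put $Z_0=D_t$, $Z_j=X_j$, $U_0=u$ and $U_j=F_j$, so that $U_\alpha=Z_\alpha\eta$. A repeated index $\alpha$ is summed, and raising it changes the sign of the components with $\alpha\ge1$. For a tuple $V=(V_\alpha)$ set
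\[
(\LL V)_0=Z^\alpha V_\alpha,\qquad(\LL V)_j=Z_0V_j-Z_jV_0 .
\]
The first line of \eqref{eq} is then $\LL U=(-\nabla h,0)$.

The linear estimates are stated on a \emph{background}. This is a pair $(\er,\beta)$ on $[0,T]\times\Omega$, $T\le1$, with initial value $(\eta_0,E'(\eps^2h_0))$, such that
\begin{equation}\label{small}
\int_0^T\big(\|D_t\er\|_s+\|D_t\beta\|_{s-1}\big)\,dt\le\delta_0 .
\end{equation}
Put $\Ur_\alpha=Z_\alpha\er$. We choose $\delta_0=\delta_0(M,c_0)$ so small that $\er$ is a diffeomorphism onto a graph domain with $f_+-f_-\ge c_0/2$ and $|f|_{s-1/2}\le C_0$, that $\beta\ge C_0^{-1}$, and that $\mu$ changes by at most $c_0/2$. The symbols $f,\varphi,N,\mu,\nabla,\dive,\Delta$ and $J=\det\p\er$ refer to the background. The $H^r$ norms, $-1\le r\le s$, in Eulerian, graph and Lagrangian coordinates are equivalent with constant $C_0$. We also require that
\[
\mathbb K(t)=|f|_{s_*}+[\er]_s+[\Ur]_s+[D_t\Ur]_{s-1}+[\beta]_s+[D_t\beta]_{s-1}
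\]
be bounded. We write $\CC$ for an increasing function of $\mathbb K(t)$ that depends only on $s,E,M,c_0$.

Because the $Z_\alpha$ are tangential, $f$ satisfies the first two equations of \eqref{bc} with $\Ur$ in place of $U$. Thus $|\p_t^kf|_{s_*-k}\le\CC$ for $k\le2$. In graph coordinates $Z_0=\p_t+w_0\cdot\p_z$ and $Z_j=w_j\cdot\p_z$, with
\begin{equation}\label{coef}
\|(\p_{t,z}\varphi,w_\alpha)\|_{s_*-1/2}+\|\p_t(\p_{t,z}\varphi,w_\alpha)\|_{s_*-3/2}\le\CC .
\end{equation}
As $s_*>3$, these coefficients are Lipschitz in $(t,z)$.

\subsection{Elliptic, transport and tangential estimates}

We use the following standard elliptic result. If $g\in H^{s-1}(\Omega)$ is symmetric and uniformly positive, then
\begin{equation}\label{ell}
\p_k(g^{kl}\p_l\,\cdot\,):H^r\cap H_0^1\to H^{r-2}\quad\text{is an isomorphism for }1\le r\le s,
\end{equation}
with bounds depending only on $\|g\|_{s-1}$ and the ellipticity constant.

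\begin{lem}\label{transport}
For $1\le r\le s_*-1/2$ the Cauchy problem for $\LL$ is uniquely solvable in $H^r(\Omega)$, and
$\|V(t)\|_r\le C_0(\|V(0)\|_r+\int_0^t\|\LL V\|_r)$.
\end{lem}
\begin{proof}
In Lagrangian coordinates $\LL$ is symmetric hyperbolic, with coefficients in $H^{s_*-1/2}$ and $s_*-1/2>5/2$. Extend the coefficients and the data to $\T^2\times\R$ and solve there. The restriction is the only solution in $\Omega$, because the $L^2$ energy identity has no boundary term.
\end{proof}

In graph coordinates let $\Lambda_n=\langle\TP\rangle^{s-1}\chi(|\TP|/n)$. Let $\TT$ be any of the operators $\p_i\Lambda_n$, with $i=1,2$ and $n\ge1$. All estimates below are uniform in $n$. The good unknown of a function $G$ is
\[
\dot G=\TT G-\TT\varphi\,\nabla_3G .
\]

\begin{lem}\label{good}
For functions $G$ and vector fields $V$ in $H^s$,
\begin{gather}
\|\TT\nabla G-\nabla\dot G\|_0+\|\TT Z_jG-Z_j\dot G\|_0\le\CC\|G\|_s,\qquad
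\|\TT D_tG-D_t\dot G\|_0\le\CC(\|G\|_s+\|D_tG\|_{s-1}),\label{al}\\
\|V\|_s\le C_0\Big(\|V\|_{s-1}+\|\curl V\|_{s-1}+\|\dive V\|_{s-1}+\sup_\TT\|\dot V\|_0\Big).\label{hodge}
\end{gather}
\end{lem}
\begin{proof}
Let $\gamma,\gamma'\in\{t,1,2,3\}$, let $\nabla_\gamma$ be the Eulerian derivatives, and put $\Phi^t=t$. Apply $\TT$ to $\p_\gamma G=\p_\gamma\Phi^{\gamma'}\nabla_{\gamma'}G$ and invert the matrix $\p\Phi$. This gives
\[
\TT\nabla_\gamma G=\nabla_\gamma\dot G+\TT\varphi\,\nabla_3\nabla_\gamma G-\big((\p\Phi)^{-1}\big)_\gamma^{\gamma'}[\TT,\p_{\gamma'}\varphi,\nabla_3G].
\]
The second term on the right lies in $H^{s_*-s+1/2}\cdot H^{s-2}\subset L^2$. The third term and $[\TT,\Ur]\nabla G$ are bounded by Lemma \ref{comm} and \eqref{coef}. This proves \eqref{al}.

The derivative $\p_3V$ is a linear combination of $\TP V$, $\curl V$ and $\dive V$, with coefficients bounded by $C_0$ in $H^{s-1}$. By interpolation,
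\[
\|\TP V\|_{s-1}\le\delta\|V\|_s+C_\delta\sup_\TT\|\TT V\|_0,\qquad
\|\TT V-\dot V\|_0\le C_0\|\nabla V\|_{L^\infty}\le\delta'\|V\|_s+C_{\delta'}\|V\|_{s-1}.
\]
Choosing first $\delta$ and then $\delta'$ small gives \eqref{hodge}.
\end{proof}

\section{A priori estimates of the approximation system}\label{s3}

On a background define
\begin{equation}\label{P}
\PP h:=J\big\{\eps^2(Z^\alpha+\dive\Ur^\alpha)(\beta Z_\alpha h)-\Delta h\big\}=\eps^2D_t(\fm D_th)-\p_k(g^{kl}\p_lh).
\end{equation}
The last expression is in Lagrangian coordinates, with $\fm=J\beta$ and
$g^{kl}=J(\nabla y_k\cdot\nabla y_l+\eps^2\beta\sum_jX_j^kX_j^l)$. For a solution of \eqref{eq} and $\beta=E'(\eps^2h)$ we have $\eps^2\beta Z_\alpha h=-\dive U_\alpha$. Since $[Z_\alpha,\nabla_i]=-\nabla_iU_\alpha\cdot\nabla$, it follows that $\PP h=JQ(\nabla U)$, where
\[
Q(\nabla U)=\tr(\nabla U^\alpha\nabla U_\alpha)-\dive U^\alpha\dive U_\alpha .
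\]
Our approximation system has three or five columns, has background $(\eta,\beta)$, and reads
\begin{equation}\label{app}
D_t\eta=U_0,\qquad \LL U=(-\nabla h,0),\qquad \PP h=JQ(\nabla U)+\fr,\qquad h|_\Gamma=0,\qquad \beta=E'(\eps^2(h+h_\flat)).
\end{equation}
Here $h_\flat(y)$ and $\fr(t,y)$ are given, with $\|h_\flat\|_s+[\fr]_{s-1}+[D_t\fr]_{s-2}\le1$, and the initial value of $\beta$ is shifted accordingly. They will serve only to preserve \eqref{cc}. The data are $f$, $U$, $h_0$ and $h_1$, with $F_j$ tangential, and $h_2,h_3,\dots$ are computed from \eqref{app}. No divergence equation is imposed. Note that $U_j=X_j\eta$, since the difference is constant in time.

\begin{prop}\label{apriori}
Suppose that the data for \eqref{app} satisfy \eqref{cc}, $\EE(0)\le M$, $f_+-f_-\ge c_0$, and (M) or (N). There is $T=T(s,E,M,c_0)>0$ with the following property. Every solution on $[0,t]\subset[0,T]$ with $\EE\in L^\infty$ satisfies \eqref{small}, the bound $\EE+|f|_{s_*}\le C_0$, and the stability condition with constant $c_0/2$. In case (M), also $\int_0^t|D_t\fa|_{L^\infty}^2\le C_0$.
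\end{prop}

We first prove two linear estimates on an arbitrary background.

\subsection{The wave equation}

\begin{lem}\label{wave}
Let $[\ell]_{s-1}\in L^\infty(0,T)$. Suppose that the data of the problem $\PP h=\ell$, $h|_\Gamma=0$ satisfy \eqref{cc} and $[h(0)]_s<\infty$. Then its unique energy solution has $[h]_s\in L^\infty$, and
\begin{equation}\label{west}
[h(t)]_s\le C_0[h(0)]_s+\int_0^t\big(C_0[D_t\ell]_{s-2}+\CC[h]_s\big).
\end{equation}
\end{lem}
\begin{proof}
We work in Lagrangian coordinates and first assume $[h]_s\in L^\infty$. Differentiating in time gives
\begin{equation}\label{wk}
\eps^2\fm D_t^{k+2}h-\p(g\,\p D_t^kh)=R_k .
\end{equation}
For $1\le k\le m$, both $R_k$ and $D_tR_{k-1}$ are linear combinations of
\[
D_t^k\ell,\qquad \p(D_t^ig\,\p D_t^{k-i}h)\quad(1\le i\le k),\qquad \eps^2D_t^i\fm\,D_t^{k+2-i}h\quad(1\le i\le k+1).
\]
We have $[D_tg]_{s-1}+[D_t\fm]_{s-1}\le\CC$. By \eqref{weights}, $\omega_{k-1}\le\omega_{i-1}\omega_{k-i}$ and $\eps^2\omega_{k-1}\le\omega_{i-1}\omega_{k+2-i}$. Hence, by \eqref{prod}, each term $R$ in this list satisfies
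\begin{equation}\label{Rk}
\omega_{k-1}\|R\|_{s-1-k}\le C_0[D_t\ell]_{s-2}+\CC[h]_s .
\end{equation}

\emph{The top derivative.} Consider the system $\eps D_tw=\pi/\fm$, $\eps D_t\pi=\p(g\p w)$. The energy $\int(\pi^2/\fm+g^{kl}\p_kw\p_lw)$ and \eqref{small} show that its propagator is bounded by $C_0$ on $H_0^1\times L^2$, in both time directions. The propagator preserves the form $\int(w\tilde\pi-\pi\tilde w)$, so by duality it is bounded on $L^2\times H^{-1}$. By interpolation it is bounded on $\widetilde H^\sigma\times H^{\sigma-1}$.

Apply Duhamel's formula to $w=D_t^mh$. This is justified by first applying it to time difference quotients of $D_t^{m-1}h$. The source in $D_t\pi$ is $\eps^{-1}$ times a sum of terms from the list with $k=m$. Since $\omega_m/\eps=\omega_{m-1}$, the terms $k=m,m+1$ of $[h]_s$ satisfy \eqref{west}.

\emph{The lower derivatives.} For $k=m-1,\dots,0$, \eqref{ell} and $\eps^2\omega_k\le\omega_{k+2}$ give
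\[
\omega_k\|D_t^kh\|_{s-k}\le C_0\big(\omega_{k+2}\|D_t^{k+2}h\|_{s-k-2}+\omega_k\|R_k\|_{s-k-2}\big).
\]
Write $R_k(t)=R_k(0)+\int_0^tD_tR_k$. The first part contributes at most $C_0[h(0)]_s$ by \eqref{wk}, and the second is bounded by \eqref{Rk}. This proves \eqref{west}.

\emph{Regularity.} Mollify $g,\fm,\ell$, averaging forward in time. Approximate $h_m$ and $h_{m+1}$ by $C_c^\infty$ functions in $\widetilde H^\sigma$ and $H^{\sigma-1}$. For $k<m$ approximate $R_k(0)$ by smooth functions $R_k^n$ in $H^{s-1-k}$. Define $h^n_{m-1},\dots,h_0^n$ by solving the Dirichlet problems \eqref{wk} at $t=0$ with right sides $R_k^n$. These functions are smooth and converge weakly to $h_k$ in $H^{s-k}$.

The difference between $R_k^n$ and the value of $R_k(0)$ computed from the approximations is smooth and tends to zero weakly in $H^{s-1-k}$. Add the lifting \eqref{lift} of these differences to the mollified source. We obtain a smooth problem that is compatible up to order $m$. By the classical theory of the Dirichlet wave equation, its solution has $D_t^kh^n\in L^\infty H^{m+1-k}$ for $k\le m+1$. Apply \eqref{west} and Gronwall's inequality, and let $n\to\infty$.
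\end{proof}

In graph coordinates, with $\dd=(\eps\p_t,\p_z)$, \eqref{coef} gives
\begin{equation}\label{Pg}
J^{-1}\PP=A^{\gamma\gamma'}\dd_\gamma\dd_{\gamma'}+A^\gamma\dd_\gamma,\qquad
\|A^{\gamma\gamma'}\|_{s_*-1/2}+\|(\p_tA^{\gamma\gamma'},A^\gamma)\|_{s_*-3/2}\le\CC .
\end{equation}
On $\Gamma$ we have $A^{33}=-|\nabla z_3|^2\le-C_0^{-1}$, because all $Z_\alpha$ are tangential.

\subsection{Div-curl and tangential estimates}

Let $\LL U=(-\nabla h,0)$ and $h|_\Gamma=0$. Put
\[
\HH=\|h\|_s+\eps\|D_th\|_{s-1},\qquad \NN=\|U\|_s+\HH+\|\PP h\|_{s-1},\qquad \fd_\alpha=\dive U_\alpha+\eps^2\beta Z_\alpha h .
\]
The defects $\fd_\alpha$ need not vanish, and $\TT\fd_\alpha$ has one derivative too many. We remove it by a tangential correction of the good unknown. For $\TT=\p_i\Lambda_n$ let
\[
V_\alpha=\dot U_\alpha-(\Lambda_n\fd_\alpha)\,\p_i\Phi,\qquad
H_\TT=\frac12\int_{\DD_t}\big(|V|^2+\eps^2\beta\dot h^2\big),\qquad
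B_\TT=\int_\Gamma\pm\fa\,\TT f\;\dot U_0\cdot N .
\]

\begin{lem}\label{lin}
If $\NN\in L^\infty(0,T)$, then $H_\TT(0)\le C_0(\|U(0)\|_s^2+\HH(0)^2)$ and
\begin{gather}
\Big|\frac d{dt}H_\TT+B_\TT\Big|\le\CC\NN^2,\label{tan}\\
\|U(t)\|_s^2\le C_0\Big(\|U(0)\|_s^2+\HH(0)^2+\HH(t)^2+\sup_\TT H_\TT(t)\Big)+\int_0^t\CC\NN^2.\label{Us}
\end{gather}
If $s_*=s+1/2$, then also $|B_\TT|\le\CC\NN^2$.
\end{lem}
\begin{proof}
Commuting $\curl$ and $\dive$ with $\LL$ gives $\LL\curl U=\nabla\Ur*\nabla U$ and
\begin{align*}
(\LL\fd)_0&=J^{-1}\PP h-\eps^2\beta\dive\Ur^\alpha Z_\alpha h+\nabla\Ur*\nabla U,\\
(\LL\fd)_j&=\eps^2(Z_0\beta\,Z_jh-Z_j\beta\,Z_0h)+\nabla\Ur*\nabla U .
\end{align*}
The right sides, and $\nabla h$, are bounded by $\CC\NN$ in $H^{s-1}$. By Lemma \ref{transport},
\[
\|(U,\curl U,\fd)(t)\|_{s-1}\le C_0(\|U(0)\|_s+\HH(0))+\int_0^t\CC\NN .
\]
Moreover $\|\dive U-\fd\|_{s-1}\le C_0\HH$ and $\|\dot U-V\|_0\le C_0\|\fd\|_{s-1}$. Thus \eqref{hodge} gives \eqref{Us}. The bound for $H_\TT(0)$ is immediate.

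Let $O$ denote terms bounded by $\CC\NN$ in $L^2$. By \eqref{al} and Lemma \ref{comm},
\[
\LL\dot U=(-\nabla\dot h,0)+O,\qquad \dive\dot U_0+\eps^2\beta D_t\dot h=\TT\fd_0+O .
\]
The field $\p_i\Phi$ is Lipschitz and $\p_i\Phi\cdot\nabla=\p_i$. Hence $\dive((\Lambda_n\fd_0)\p_i\Phi)=\TT\fd_0+O$. Lemma \ref{comm} and \eqref{coef} give $[\Lambda_n,w_\alpha]\p\fd=O$, so $\LL((\Lambda_n\fd)\p_i\Phi)=O$. Therefore
\[
\LL V=(-\nabla\dot h,0)+O,\qquad \dive V_0+\eps^2\beta D_t\dot h=O .
\]
For fixed $n$, the functions $V$ and $\dot h$ are $H^1$ in space-time. Multiply these equations by $V$ and $\dot h$, integrate, and use $\|\dot h\|_0\le C_0\HH$. On $\Gamma$ we have $\dot h=\pm\fa\TT f$ and $\p_i\Phi\cdot N=0$. This gives \eqref{tan}.

If $s_*=s+1/2$, then $|B_\TT|\le|\TT f\,\nabla h|_{1/2}|\dot U_0|_{-1/2}\le\CC\NN^2$ by the trace theorem and \eqref{prod}.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}

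As long as \eqref{small} holds, $\mathbb K$ is bounded by an increasing function of $\EE$. For $\eta$ and $U$ this follows from the first two equations of \eqref{app}, by induction on the number of time derivatives. For $\beta$ use $\eps[D_th]_{s-1}\le[h]_s$, and for $f$ in case (N) use \eqref{mu}. The product rule then bounds $\NN$ and $[D_t(JQ)]_{s-2}$ as well. We may therefore regard $\CC$ as a function of $\EE$.

Fix a sufficiently large increasing function $\CC_1$. We claim that
\begin{equation}\label{boot}
\int_0^t\CC_1(\EE)\le1
\end{equation}
implies all the conclusions on $[0,t]$. The proposition then follows with $T=(2\CC_1(C_0))^{-1}$, because the integral is continuous in $t$.

By continuity, \eqref{boot} implies \eqref{small}. It also gives $\|U\|_{s-1}\le C_0$, and Lemma \ref{wave} gives $[h]_s\le C_0$. In case (N), Lemma \ref{lin} now gives $\|U\|_s\le C_0$, and \eqref{mu} gives $|f|_{s+1/2}\le C_0$. It remains to treat case (M).

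\paragraph*{Hidden regularity of the Taylor coefficient}
Since $\lambda=1$, \eqref{Rk} with $k=1$ gives $\|\PP D_th\|_{s-2}\le\CC$. Also $\|\dd^2D_th\|_{s-3}\le\CC$. Since $\|w_0\|_{s-1}\le C_0$, we have $\|\dd D_th\|_{s-2}\le C_0$. Let
\[
G=\langle\TP\rangle^{s-2}\chi(|\TP|/n)D_th .
\]
Then $G|_\Gamma=0$ and $\|\dd G\|_0\le C_0$. Lemma \ref{comm} with $r=s-2>1$ and \eqref{Pg} give
$\|A^{\gamma\gamma'}\dd_\gamma\dd_{\gamma'}G\|_0\le\CC$. Integrate over $(0,t)\times\Omega$ the identity
\[
z_3\p_3G\,A^{\gamma\gamma'}\dd_\gamma\dd_{\gamma'}G=\dd_\gamma\big(z_3\p_3G\,A^{\gamma\gamma'}\dd_{\gamma'}G\big)-\tfrac12\p_3\big(z_3A^{\gamma\gamma'}\dd_\gamma G\,\dd_{\gamma'}G\big)+O(\CC|\dd G|^2).
\]
The lateral boundary contributes $\frac12\int_0^t\int_\Gamma A^{33}|\p_3G|^2$. The terms at times $0$ and $t$ are at most $C_0\eps$, since $|A^{\gamma\gamma'}|\le C_0$. Letting $n\to\infty$ we obtain $\int_0^t|\p_3D_th|_{s-2}^2\le C_0$.

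Now $H^{s-2}(\T^2)\subset L^\infty$ and $D_t\fa=\mp(\nabla_3D_th-\nabla_3u\cdot\nabla h)$. Hence
\begin{equation}\label{Dta}
\int_0^t|D_t\fa|_{L^\infty}^2\le C_0 .
\end{equation}
So $\fa$ changes by at most $C_0\sqrt t$ along trajectories. For $\CC_1$ large, \eqref{boot} makes $t$ small, and $\max(\fa,\mu)\ge c_0/2$. As $|\fa|\le C_0$, it follows that
\begin{equation}\label{coer}
\fa+C_0\mu^2\ge c_0/2 .
\end{equation}

\paragraph*{The boundary energy}
Applying $\TT$ to the first equation of \eqref{bc} gives
\[
D_t\TT f=\pm\TT u\cdot N-[\TT,u',\TP f].
\]
By Lemma \ref{comm}, $|D_t\TT f\mp\dot u\cdot N|_0\le\CC$. Therefore
\[
\Big|B_\TT-\frac12\frac d{dt}\int_\Gamma\fa|\TT f|^2\Big|\le\CC(1+|D_t\fa|_{L^\infty}).
\]
By \eqref{tan}, \eqref{Dta} and the Cauchy--Schwarz inequality in time, $H_\TT+\frac12\int_\Gamma\fa|\TT f|^2\le C_0$.

Next write $\mu\TT f=\Lambda_n(\mu\p_if)-[\Lambda_n,\mu]\p_if$. By \eqref{mu}, Lemma \ref{comm} and Moser's inequality,
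\[
|\mu\TT f|_0^2\le C_0|F|_{s-1}^2\le C_0\|F\|_{s-1}\|F\|_s\le C_0\|U\|_s .
\]
Together with \eqref{coer} and \eqref{Us}, this gives $\|U\|_s^2+|f|_s^2\le C_0(1+\|U\|_s)$. Hence $\EE\le C_0$. \qed

\section{Construction of solutions to the approximation system}\label{s4}

In this section $\mu\ge c_0$ initially and $s_*=s+1/2$. The Mach number is fixed, and constants may depend on it.

\subsection{Regularity for the linear problem}

\begin{lem}\label{reg}
On a background, let $h|_\Gamma=0$ and $\HH+\|\PP h\|_{s-1}\in L^\infty$. Then the solution of $\LL U=(-\nabla h,0)$ with $U(0)\in H^s$ belongs to $L^\infty H^s$.
\end{lem}
\begin{proof}
We approximate $h$ by functions $h^\delta$ with $\nabla h^\delta\in L^\infty H^s$ that satisfy the hypotheses uniformly in $\delta$. Use graph coordinates. A cutoff in $z_3$ preserves the hypotheses. We may thus assume that $h$ is supported either away from $\Gamma$, or in a collar of $\Gamma$ on which $A^{33}$ is bounded away from zero.

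In the first case mollify in $(t,z)$. In the second divide \eqref{Pg} by $A^{33}$ and mollify in $(t,z')$. In time we average forward, so $h^\delta=S_\delta h$ is defined on $[0,T-\delta]$. Every second-order term with a variable coefficient has the form $A\p_\gamma G$, where $G$ is a first derivative of $h$ and $\gamma$ is a mollified direction. If $j_\delta$ is the kernel of $S_\delta$, then
\[
[S_\delta,A]\p_\gamma G=-\int\Big(\p_\gamma j_\delta(\xi)\big(A(\cdot+\xi)-A\big)+j_\delta(\xi)\,\p_\gamma A(\cdot+\xi)\Big)G(\cdot+\xi)\,d\xi .
\]
This is bounded in the algebra $L^\infty H^{s-1}$, which contains $\p_{t,z}A$ and $G$. So $\PP h^\delta$ is bounded in $L^\infty H^{s-1}$. Moreover $h^\delta\in L^\infty H^{s+1}$; in the collar this follows by solving the equation for $\p_3^2h^\delta$.

By Lemma \ref{transport}, the corresponding solutions $U^\delta$ lie in $L^\infty H^s$. Lemma \ref{lin} and Gronwall's inequality bound them there uniformly. Let $\delta\to0$.
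\end{proof}

\subsection{The fixed-point argument}

\begin{prop}\label{exist}
Let $s>5/2$. Suppose that the data for \eqref{app} satisfy \eqref{cc}, $\EE(0)\le M$, $f_+-f_-\ge c_0$ and $\mu\ge c_0$. Then \eqref{app} has a solution with $\EE\in L^\infty$ on an interval $[0,T']$, where $T'$ depends only on $\eps,s,E,M,c_0$.
\end{prop}
\begin{proof}
Let $\mathfrak S$ be the set of pairs $(\er,\mathring h)$ on $[0,T']$ such that $\er(0)=\eta_0$,
\[
[\Ur]_s+[\mathring h]_s\le R,
\]
and $D_t^k\Ur_0$ and $D_t^k\mathring h$, $k\le m$, take at $t=0$ the values computed from \eqref{app}. In this definition we use the ordinary $H^\sigma$ norm. The set $\mathfrak S$ is convex and compact in $C([0,T'];L^2)$. It is nonempty for large $R$: take $\Ur_0$ and $\mathring h$ from \eqref{lift}, and note that then $\er-\eta_0\in H^{s+1}$.

For $T'$ small in terms of $R$, each element defines a background with $\beta=E'(\eps^2(\mathring h+h_\flat))$. By \eqref{mu} it satisfies $\mathbb K\le C(R)$. Solve successively
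\[
\PP h=JQ(\nabla\Ur)+\fr,\quad h|_\Gamma=0;\qquad \LL U=(-\nabla h,0);\qquad D_t\eta=U_0,
\]
with the given data. The prescribed initial derivatives ensure \eqref{cc} for the first problem. They also ensure that $(\eta,h)$ has the same initial derivatives as $(\er,\mathring h)$. As before, $U_j=X_j\eta$.

For small $T'$, Lemma \ref{wave} gives $[h]_s\le C_0$, and Lemmas \ref{reg} and \ref{lin} give $\|U\|_s\le C_0$. Integration in time gives $[\p\er]_{s-1}\le C_0$, and hence $[\nabla h]_{s-1}\le C_0$. The equation for $U$ then gives $[U]_s\le C_0$. These constants do not depend on $R$, so we can choose $R$ such that $(\er,\mathring h)\mapsto(\eta,h)$ maps $\mathfrak S$ into itself. This map is continuous, by compactness and by uniqueness for the linear problems. Schauder's theorem gives a fixed point.
\end{proof}

\section{Local well-posedness of the original system}\label{s5}

\subsection{Existence}

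\paragraph*{Case (N)}
Take $\fr=h_\flat=0$. We apply Proposition \ref{exist} repeatedly, relabelling the particles by \eqref{graph} at the start of each step. By Proposition \ref{apriori} the length of the steps is bounded below until time $T$ is reached. This solves \eqref{app} on $[0,T]$ with the required bounds.

\paragraph*{Case (M)}
Fix $\eps$, and regard the data as functions on $\Omega$. Let $f^\kappa=S_\kappa f(0)$ be a mollification, and let $\eta_0^\kappa$ be the corresponding map \eqref{graph}. Then
\[
F_j'\cdot\TP f^\kappa-F_{3j}=(S_\kappa-1)F_{3j}-[S_\kappa,F_j']\cdot\TP f\to0\qquad\text{in }H^{s-1/2}(\Gamma).
\]
Indeed, Lemma \ref{comm} bounds the commutator by $C|F|_{s-1/2}|f|_{s-1/2}$, and the commutator tends to zero when $f$ is smooth. Add an $H^s$ extension of this error to $F_{3j}$. This gives tangential columns $F_j^\kappa\to F_j$ in $H^s$. Keep $u_0$ unchanged, and add the two columns
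\[
F^\kappa_{3+i}=\delta_\kappa\p_i\eta_0^\kappa,\qquad\text{that is,}\qquad X_{3+i}=\delta_\kappa\p_i\qquad(i=1,2).
\]
Here $\delta_\kappa>0$ is so small that these columns tend to zero in $H^s$.

We next restore \eqref{cc}. Keep $\beta(0)$, $h_m$ and $h_{m+1}$ unchanged. Define $h^\kappa_{m-1},\dots,h^\kappa_0$ by solving the Dirichlet problems \eqref{wk} at $t=0$, with the new coefficients $\fm^\kappa,g^\kappa$ and the old right sides $R_k(0)$. By \eqref{ell}, $h_k^\kappa\to h_k$ in $H^{s-k}$. Put $h_\flat=h_0-h_0^\kappa$, so that $\beta(0)$ is indeed unchanged.

Let $R_k^\kappa$ be the value of $R_k(0)$ computed from the new data and the $h_i^\kappa$, with $\fr=0$. By \eqref{prod}, $R_k(0)-R_k^\kappa\to0$ in $H^{s-1-k}$ for $k<m$. Let $\fr$ be the lifting \eqref{lift} of these differences. Then the $h_k^\kappa$ are the initial derivatives computed from \eqref{app}. Hence \eqref{cc} holds, and $\|h_\flat\|_s+[\fr]_{s-1}+[D_t\fr]_{s-2}\to0$.

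For small $\kappa$, Proposition \ref{apriori} applies in case (M), with constants independent of $\kappa$ and $\eps$. As long as \eqref{small} holds, the two new columns give $\mu\ge c\,\delta_\kappa^4$. So Proposition \ref{exist} can again be iterated up to a time $T$ independent of $\kappa$ and $\eps$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\eta^\kappa,U^\kappa,h^\kappa)$ converges in $C([0,T];H^{s'})$ for all $s'<s$. The limit solves \eqref{app} with three columns and $\fr=h_\flat=0$. It inherits all the bounds of Proposition \ref{apriori}.

\paragraph*{Recovery of the divergence equations}
In both cases we now have $\fd_\alpha=\dive U_\alpha+Z_\alpha e(h)$. From \eqref{app} and $[Z_0,Z_j]=0$ we compute
\[
(\LL\fd)_0=-\dive U^\alpha\,\fd_\alpha,\qquad(\LL\fd)_j=0 .
\]
Since $\fd(0)=0$, Lemma \ref{transport} gives $\fd=0$. Thus \eqref{eq} holds.

\subsection{Uniqueness}

The following proposition completes the proof of Theorem \ref{lwp}.

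\begin{prop}\label{uniq}
Let $\eps\in[0,1]$ and $s>5/2$, and let two solutions have the same initial $(f,U,\rho)$. Suppose that the second satisfies either
\begin{itemize}
\item[(a)] $s>3$, $\inf\max(\fa,\mu)>0$ and $D_t\fa\in L^1_tL^\infty$; or
\item[(b)] $\inf\mu>0$.
\end{itemize}
Then the two solutions coincide.
\end{prop}
\begin{proof}
Write each solution in its own graph coordinates, with the same $\varsigma$, and label them by superscripts $1,2$ in parentheses. Operators without a label, and $N$, belong to the first solution. The coefficients $\fa$ and $\mu$ belong to the second. In this proof put
\[
\dot f=f^{(1)}-f^{(2)},\qquad \psi=\varphi^{(1)}-\varphi^{(2)},\qquad \dot G=G^{(1)}-G^{(2)}-\psi(\nabla_3G)^{(2)} .
\]
The chain rule gives $\nabla_\gamma G^{(2)}=(\nabla_\gamma G)^{(2)}-\nabla_\gamma\psi\,(\nabla_3G)^{(2)}$. This yields the exact identity
\begin{equation}\label{diff}
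(\nabla_\gamma G)^{(1)}-(\nabla_\gamma G)^{(2)}=\nabla_\gamma\dot G+\psi\,\nabla_\gamma(\nabla_3G)^{(2)} .
\end{equation}
Take $\tau=0$ in case (a). In case (b) take $\tau\in[0,1/2)$ with $s+\tau>3$. Put
\[
\mathsf D=\|\dot U\|_0+\eps\|\dot h\|_0+|\dot f|_\tau .
\]
Constants may depend on $\eps$ and on the solutions. Since $H^{\tau+1/2}\cdot H^{s-2}\subset L^2$, \eqref{diff} gives, with errors in $L^2$,
\begin{equation}\label{deq}
\LL\dot U=(-\nabla\dot h,0)+O(\mathsf D),\qquad e'(h^{(1)})D_t\dot h+\dive\dot u=O(\mathsf D).
\end{equation}
On $\Gamma$, \eqref{bc} gives
\begin{equation}\label{dbc}
\dot h=\pm\fa\dot f,\qquad Z_\alpha^{(2)}\dot f=\pm\dot U_\alpha\cdot N+O(|\dot f|).
\end{equation}

We claim that $\|\dot h\|_0\lesssim\mathsf D$. This is clear if $\eps>0$. If $\eps=0$, both solutions satisfy $\Delta h=-Q$, so
\[
\Delta\dot h=Q^{(2)}-Q^{(1)}+\nabla\psi\cdot(\nabla_3\nabla h)^{(2)}-\dive\big(\psi\nabla(\nabla_3h)^{(2)}\big).
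\]
The right side is $O(\mathsf D)$ in $H^{-1}$, by \eqref{diff} and \eqref{prod}. The boundary value of $\dot h$ is $O(\mathsf D)$ in $L^2$. The claim follows by duality from \eqref{ell} with $r=2$.

Also $(D_th)^{(2)}\in L^\infty H^{s-1}$. This follows from \eqref{eq} if $\eps>0$, and from differentiating $\Delta h=-Q$ if $\eps=0$. So $D_t^{(2)}\fa\in L^\infty_tL^2(\Gamma)$. The energy identity for \eqref{deq}--\eqref{dbc} gives
\begin{equation}\label{den}
\frac d{dt}\Big(\int_{\DD_t}\big(|\dot U|^2+e'\dot h^2\big)+\int_\Gamma\fa\dot f^2\Big)\lesssim\mathsf D^2+\int_\Gamma|D_t^{(2)}\fa|\dot f^2 .
\end{equation}

It remains to control $\mu\dot f$. Apply \eqref{diff} to $\dive(\rho F_j)=0$ and use the normal trace theorem. With \eqref{dbc} this gives $|X_j^{(2)}\dot f|_{-1/2}\lesssim\mathsf D$. By \eqref{mu},
\[
|\mu\dot f|_{1/2}\lesssim\mathsf D .
\]
In case (b), the last term of \eqref{den} is therefore $O(\mathsf D^2)$, since $H^{1/2}(\T^2)\subset L^4$.

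Test the second equation of \eqref{deq} with $\phi(z')\chi((1\mp z_3)/\delta)$, where $|\phi|_1\le1$. Use \eqref{dbc} and integrate in time. This gives
\[
|\dot f(t)|_{-1}\le C\sqrt\delta\,\mathsf D(t)+C_\delta\int_0^t\mathsf D .
\]
Interpolating the last two bounds, we get $|\mu\dot f|_\tau\le\delta'\mathsf D+C_{\delta'}\int_0^t\mathsf D$ for every $\delta'>0$. Since $\fa+C\mu^2\ge c>0$, we can add a multiple of $|\mu\dot f|_\tau^2$ to the integrated form of \eqref{den} and obtain
$\mathsf D(t)^2\le\int_0^t\gamma\,\mathsf D^2$ with $\gamma\in L^1$. Hence $\mathsf D=0$.
\end{proof}

\section{Incompressible limit}\label{s6}

We prove Theorem \ref{limit}. By Theorem \ref{lwp}, $(f,U,\rho)$ is bounded in $L^\infty H^s\cap W^{1,\infty}H^{s-1}$ and $h$ is bounded in $L^\infty H^s$. In case (M), $h$ is also bounded in $W^{1,\infty}H^{s-1}$. So every subsequence has a further subsequence that converges in the stated topologies.

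The momentum equation is linear in $\nabla h$, so it passes to the limit. So do the other equations: if $\eps_\infty=0$, use $\|\dive U_\alpha\|_{s-1}\le C\eps_n$. The limit satisfies the stability condition, and in case (M) it satisfies \eqref{Dta}. By Proposition \ref{uniq} it is the unique solution with its data. Hence the whole sequence converges. \qed

\section{Parametric resonance and sharpness}\label{s7}

Given $K$ and $T$, we construct data depending on an amplitude $b\ge1$ and a large wave number $k$. We suppose that solutions satisfying \eqref{K} exist and derive a contradiction. We may decrease $T$ in terms of $K$, and we do so before choosing $b$. In particular we may assume $f_+-f_->1$.

Constants $C_K$ may depend on $K$ but \emph{not on $b$}. Constants in $\lesssim$, $O(\cdot)$ and $o(\cdot)$ may depend on both. All estimates are for $k$ sufficiently large in terms of $K$ and $b$.

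\subsection{Harmonic moments}

Let $\Psi$ be harmonic and let $Y(t)$ be a reference height. Evaluate $\Psi$ at $x-Y(t)e_3$, and put $w=u-Y'e_3$ and $I(t)=\int_{\DD_t}\rho\Psi$. The pressure $p$, defined by $dp=\rho\,dh$, vanishes on the boundary. Hence $\int\nabla p\cdot\nabla\Psi=0$, and
\begin{equation}\label{moment}
I'=\int_{\DD_t}\rho\,w\cdot\nabla\Psi,\qquad
I''+Y''\int_{\DD_t}\rho\,\p_3\Psi=\int_{\DD_t}\rho\Big(w\otimes w-\sum_jF_j\otimes F_j\Big):\nabla^2\Psi .
\end{equation}

Call a function $\Psi$, harmonic or not, a \emph{packet} if it is entire in $x_3$, has horizontal spectrum in $k/2\le|\xi|\le2k$, and satisfies
\[
|\p_3^j\Psi(\cdot,z)|_0\le C^{j+1}k^je^{kz/2}\qquad(z\le0,\ j\ge0)
\]
with an absolute constant $C$. In this section $z=x_3-f_+(x')$. For a function on $\DD_t$, $|\cdot|_{\dot H^s}$ and $|\cdot|_{L^\infty}$ denote its norms in $x'$ at fixed $z\in(-1,0)$.

\begin{lem}\label{packet}
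Suppose $|f_+-Y|\le C_K/k$.

(i) For every packet $\Psi$ and every $G\in H^s(\DD_t)$,
\[
\Big|\int_{\DD_t}G\Psi\Big|\le C_Kk^{-s}\int_{-1}^0e^{kz/2}\big(|G|_{\dot H^s}+k|f_+|_{\dot H^s}|G|_{L^\infty}\big)dz+C_Ke^{-k/4}\|G\|_{L^\infty}.
\]

(ii) Let $0<\theta(x')\le1$ be such that $k^{-1}\theta^{-1}\nabla\Psi$ and $k^{-2}\theta^{-2}\nabla^2\Psi$ are packets. Let $\|W\|_s\le C_K$ and
\begin{equation}\label{Wb}
|\theta W|_{L^\infty}\le C_K(k^{-1}+|z|),\qquad|\theta W|_{\dot H^s}\le C_K(|W|_{\dot H^s}+1+k|z|).
\end{equation}
Then $|\int\rho\,W\cdot\nabla\Psi|+|\int\rho\,W\otimes W:\nabla^2\Psi|\le C_Kk^{1/2-s}$.
\end{lem}
\begin{proof}
The region $z<-1$ gives the last term in (i). In the remaining region expand
\[
\Psi(x',z+f_+-Y)=\sum_j\frac{(f_+-Y)^j}{j!}\p_3^j\Psi(x',z).
\]
By the condition on the spectrum, the integral in $x'$ of $G$ against the $j$-th term is at most
$C^{j+1}k^{-s}e^{kz/2}|G\,(k(f_+-Y))^j|_{\dot H^s}/j!$. By Moser's inequality the last norm is at most
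$C_K^{j}(|G|_{\dot H^s}+k|f_+|_{\dot H^s}|G|_{L^\infty})$. Summing in $j$ proves (i).

For (ii), apply (i) with $G=\rho\theta W$ and with $G=\rho\,\theta W\otimes\theta W$. Up to exponentially small terms, both integrals are bounded by
\[
C_Kk^{1-s}\int_{-1}^0e^{kz/2}(1+k|z|)^2\big(1+|W|_{\dot H^s}+|\rho|_{\dot H^s}\big)dz\le C_Kk^{1/2-s},
\]
by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{hill}
Let $\fp$ be smooth, odd and $\pi$-periodic, with $\gamma:=-\frac1{2\pi}\int_0^\pi\fp(t)\sin2t\,dt>0$. Let $c,K_1,T>0$, and let $b$ be sufficiently large in terms of $\gamma,c,K_1,T$. Then, for all large $\varpi$, no complex function $q\in W^{2,\infty}(0,T)$ satisfies
\[
|q'(0)|\ge c,\qquad \varpi|q|+|q'|\le K_1,\qquad\big|q''+\big(\varpi^2+b\varpi\,\fp(\varpi t)\big)q\big|\le K_1 .
\]
\end{lem}
\begin{proof}
Suppose that such functions exist along a sequence $\varpi\to\infty$. Put
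\[
\mathsf x=\varpi q\cos\varpi t-q'\sin\varpi t,\qquad \mathsf y=\varpi q\sin\varpi t+q'\cos\varpi t .
\]
These are bounded by $K_1$ and are Lipschitz uniformly in $\varpi$. Moreover
\[
\big|\mathsf y'+b\,\fp(\varpi t)(\mathsf x\cos\varpi t+\mathsf y\sin\varpi t)\cos\varpi t\big|\le K_1 .
\]
Pass to uniform limits along a subsequence. The oscillating factors converge weakly to their means, so $|\mathsf y'-\gamma b\,\mathsf y|\le K_1$. Hence $K_1\ge|\mathsf y(T)|\ge(c-K_1/(\gamma b))e^{\gamma bT}$, which is false for large $b$.
\end{proof}

\subsection{Proof of Theorem \ref{sharps}}

Let $\nu$ be a large integer and $k=\nu^2$. We pass to an accelerated frame, replacing $x_3$ by $x_3-1-t^2/2$ and $u$ by $u-te_3$. The initial domain is now $-2<x_3<0$, and the equations are
\[
D_tu+\nabla h+e_3=0,\qquad D_th+\dive u=0 .
\]
In \eqref{moment}, $Y''$ is replaced by $1+Y''$.

\paragraph*{Step 1: A focused sound wave}
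For $\xi\in\mathbb Z^2$ let $c_\xi=b\nu^{-2}\chi(b\xi/\nu)/\sum_{\xi'}\chi(b\xi'/\nu)$ and $\kappa_\xi=(4\nu^2-|\xi|^2-\frac14)^{1/2}$. Define
\[
\phi=\cos(2\nu t)\,e^{x_3/2}\sum_\xi c_\xi e^{i\xi\cdot x'}\Big(\frac{\cos\kappa_\xi x_3}{4\nu^2}+\Big(1-\frac1{8\nu^2}\Big)\frac{\sin\kappa_\xi x_3}{\kappa_\xi}\Big),\qquad \zeta=-\phi_t|_{x_3=0}.
\]
Then $\phi_{tt}+\p_3\phi=\Delta\phi$, and $\zeta_t=\p_3\phi$ at $x_3=0$. These are the equations linearised at the state $u=0$, $h=-x_3$. For $Y(t)=\zeta(t,0)$ we have
\begin{equation}\label{YA}
k(1+Y'')=\nu^2-2b\nu\sin2\nu t,\qquad\nabla\phi(t,0)=Y'e_3 .
\end{equation}
For space-time derivatives of order $j$, and $|x_3|\le1$,
\begin{equation}\label{phib}
|\p^j\phi(\cdot,x_3)|_0\lesssim\nu^{j-4},\qquad|\p^j\phi|\lesssim\nu^{j-3}\langle\nu x_3\rangle^{-1},\qquad \nu|\p^j\zeta|_0+|\p^j\zeta|\lesssim\nu^{j-3}.
\end{equation}
The first and third bounds follow from $c_\xi\lesssim\nu^{-4}$. The second follows from Poisson summation and stationary phase in $\xi/\nu$. Indeed, the rescaled function $\kappa_\xi/\nu$ has a nondegenerate Hessian, and for $x'\in[-\pi,\pi]^2$ only one term of the Poisson sum can have a stationary point.

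Put $\varrho=\phi_t(t,x',0)-\phi_t(t,x',\zeta)$. Then $\nu|\p^j\varrho|_0+|\p^j\varrho|\lesssim\nu^{j-4}$. On $-1/2<x_3<\zeta$ define the approximate solution
\[
f_+^{(2)}=\zeta,\qquad u^{(2)}=\nabla\phi,\qquad h^{(2)}=-x_3-\phi_t-\chi(\nu x_3)\varrho .
\]
It satisfies $h^{(2)}=0$ on its surface. Its interior residuals consist of products $\p\phi\,\p^2\phi$ and first derivatives of $\chi(\nu x_3)\varrho$. By \eqref{phib} they are $O(\nu^{-9/2})$ in $L^2$. The residual in the kinematic condition is $O(\nu^{-5})$ in $L^2(\T^2)$. The second derivatives of $u^{(2)}$ and $h^{(2)}$ are $O(1)$. Its Taylor coefficient is $1+o(1)$ and has material derivative $O(1)$.

\paragraph*{Step 2: The data}
Let
\[
\Psi=\nu^{-1}\sum_\xi\chi(\xi/\nu)\exp\big(i(ke_1+\xi)\cdot x'+|ke_1+\xi|x_3\big).
\]
Let $\chi_1(x_3)\ge0$ be a cutoff equal to $1$ on $[-1/2,0]$ and to $0$ for $x_3\le-1$. Let $\bar h(x_3)$ be smooth, equal to $-x_3$ on $[-1/2,0]$ and to $x_3+2$ near $-2$. Take $F=0$ and
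\[
u_0=\chi_1\nabla\big(\phi(0)+k^{-s-1/2}\operatorname{Re}\Psi\big),\qquad
h_0=\bar h+h_c,\qquad h_c=-\tfrac12x_3^2\,\chi(kx_3)\,\tr\big((\nabla u_0)^2\big)\big|_{x_3=0}.
\]
On both boundaries $\fa=1$, and $h_0$, $h_1=-\dive u_0$ and $h_2=\Delta h_0+\tr((\nabla u_0)^2)$ vanish. So the data are admissible.

The first part of $u_0$ is $O(\nu^{s-3})=o(1)$ in $H^s$. The second has $H^r$ norm at most $Ck^{r-s}$. The trace of $\tr((\nabla u_0)^2)$ is $O(k^{-1})$ in $L^2$ and has frequencies $O(k)$, so $\|h_c\|_r\lesssim k^{r-7/2}$. Thus $\EE(0)\le M$, with $M$ independent of $K,T,b$.

\paragraph*{Step 3: Comparison with the sound wave}
Apply the computation \eqref{diff}--\eqref{den}, with $\tau=0$, to the supposed solution and the approximate solution. Here we use graph coordinates with $f_-$ replaced by $-1/2$. The last term of \eqref{diff} is $O(|\psi|)$, because the approximate solution has bounded second derivatives.

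Insert in the interior energy a weight $\chi_2(z_3-C_Kt)$, where $\chi_2$ is nondecreasing, vanishes on $(-\infty,-3/4]$ and equals $1$ on $[-1/2,\infty)$. For $C_K$ large the terms containing $\chi_2'$ have a favourable sign. We take $T\le1/(2C_K)$, so that the weight equals $1$ for $z_3\ge0$.

The initial difference and the residuals are $O(\nu^{-9/2})$ in $L^2$. Gronwall's inequality therefore gives, on the layer $-1/8<z<0$,
\[
\|u-\nabla\phi\|_{L^2}+|f_+-\zeta|_0\lesssim\nu^{-9/2}.
\]
Interpolate with the $H^s$ bounds. Since $\frac92(1-\frac3{2s})>2$ for $s>27/10$, we obtain on this layer
\[
\|u-\nabla\phi\|_{L^\infty}+|f_+-\zeta|_{L^\infty}=o(k^{-1}).
\]
In particular $|f_+|+|Y|=o(k^{-1})$.

The definition of $c_\xi$ gives $|\nabla\phi|\le Cb/k$, $|\p_3\nabla\phi|\le Cb/\nu$ and $|\TP\nabla\phi|\le C/\nu$, with $C$ independent of $b$. Use \eqref{YA} on the surface and the Lipschitz bound for $u$ below it. For $x'\in[-\pi,\pi]^2$ we get
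\begin{equation}\label{wA}
|w|\le C_K\big(k^{-1}\min(b,\langle\nu x'\rangle)+|z|\big).
\end{equation}

\paragraph*{Step 4: Resonance}
Let $\theta^{-1}=1+\nu^2(2-\cos x_1-\cos x_2)$, so that $\theta$ is comparable to $\langle\nu x'\rangle^{-2}$. Multiplication by $\theta^{-1}-1$ acts on Fourier coefficients as $\nu^2$ times a second difference, and the coefficients of $\Psi$ vary on the scale $\nu$. Hence
\[
\Psi,\qquad \nu^{-1}(\p_3-k)\Psi,\qquad k^{-1}\theta^{-1}\nabla\Psi,\qquad k^{-2}\theta^{-2}\nabla^2\Psi
\]
are packets. We have $|\theta|_{\dot H^s}\le C\nu^{s-1}$ and $b\nu^{s-1}/k\to0$. So \eqref{wA} implies \eqref{Wb} for $W=w$.

Lemma \ref{packet}(i) bounds $\nu|I|$ and $|\int\rho(\p_3-k)\Psi|$ by $C_Kk^{1/2-s}$. With part (ii), \eqref{moment} and \eqref{YA} we obtain
\[
\nu|I|+|I'|+\big|I''+(\nu^2-2b\nu\sin2\nu t)I\big|\le C_Kk^{1/2-s}.
\]
At $t=0$, replacing $\rho$ by $e^{\bar h}$ changes $I'$ by $O(k^{-3})$. After this replacement, the parts of $w$ with frequency at most $\nu$ are orthogonal to $\nabla\Psi$. Therefore
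\[
\operatorname{Re}I'(0)=k^{-s-1/2}\int e^{\bar h}\chi_1|\nabla\operatorname{Re}\Psi|^2+O(k^{-3})\ge ck^{1/2-s},
\]
with $c>0$ independent of $b$. For large $b$ this contradicts Lemma \ref{hill}, applied with $q=k^{s-1/2}I$, $\varpi=\nu$ and $\fp(t)=-2\sin2t$. \qed

\subsection{Proof of Theorem \ref{sharpe}}

Let $k$ be a large integer, $\eps=\pi/(4k)$ and $\alpha=k^{-s-1/2}$. We return to the original frame.

\paragraph*{Step 1: The data}
Let $S$ be the time-one map of the divergence-free field
\[
\alpha\big(-\chi'(k(x_3-1))\sin kx_1,\ 0,\ \chi(k(x_3-1))\cos kx_1\big).
\]
It preserves volume and equals $y+\alpha\cos(ky_1)e_3$ near $y_3=1$. By scaling, $\|S-\mathrm{Id}\|_r\le C\alpha k^{r-1/2}$. The flow map $S(y-te_1)+te_1$, with $X_1=\p_1$, $X_2=\p_2$, $X_3=0$ and $h=0$, is an exact travelling surface wave.

We add a sound wave to it. Fix $\mathsf g\in C_c^\infty(-1,1)$ of the form
$\mathsf g=\sum_{n\ge1}\mathsf g_n\cos\frac{n\pi(1-y_3)}2$ with $\mathsf g_1>0$. Label the particles by $\eta(0)=S$, keep the same $X_j$, and take
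\[
h_0=0,\qquad u_0\circ S=e_1-\p_1S+\eps b\,\mathsf g(y_3)e_3 .
\]
Near the boundary these data agree with those of the exact solution, so they are compatible to all orders. They satisfy the bounds in the theorem, with $B=Cb$ and with $M$ independent of $K,T,b$.

For small $T$ the supposed solution has $\mu\ge1/2$, and $J=1/\rho$ is close to $1$. By Proposition \ref{uniq} the solution is independent of $x_2$ and $2\pi/k$-periodic in $x_1$. Write $\eta=y+d$ and $v=D_td$; then $d_2=0$. The functions $v$ and $\p_1d$ are bounded by $C_K$ in $H^s$, and $|f|_{s+1/2}\le C_K$ by \eqref{mu}. Let $\bar v$ be the mean of $v$ in $y_1$. Periodicity gives
\begin{equation}\label{per}
|v-\bar v|+|\p_1d|\le C_Kk^{-1},\qquad\|\p_1d\|_0\le C_Kk^{-s},\qquad|f_+|_{\dot H^s}\le C_Kk^{-1/2}.
\end{equation}

\paragraph*{Step 2: Comparison with the sound wave}
Let
\[
a(t,y_3)=\eps^2b\sum_{n\ge1}\frac{2\mathsf g_n}{n\pi}\sin(2nkt)\cos\frac{n\pi(1-y_3)}2 .
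\]
With subscripts on $a$ denoting derivatives, $\eps^2a_{tt}=a_{33}$, $a_3|_\Gamma=0$ and $a_t(0)=\eps b\mathsf g$. The pressure has the form $p=-\eps^{-2}\mathcal W'(J)$, where $\mathcal W$ is independent of $\eps$ and $\mathcal W(J)=\frac12(J-1)^2+O(|J-1|^3)$. The energies
\[
\mathcal E_1=\int_\Omega\tfrac12|v|^2+\tfrac12|\p_1d|^2+\eps^{-2}\mathcal W(J),\qquad
\mathcal E_2=\tfrac12\int_\Omega a_t^2+\eps^{-2}a_3^2
\]
are conserved. Hence $\|v\|_0\lesssim\eps$ and $\|J-1\|_0\lesssim\eps^2$.

Put $\mathcal E_{12}=\int_\Omega v_3a_t+\eps^{-2}(J-1)a_3$. Use the momentum equation and the identity
\[
J=1+\p_1d_1+\p_3d_3+\p_3(d_3\p_1d_1)-\p_1(d_3\p_3d_1).
\]
Integration by parts gives
\[
\mathcal E_{12}'=\eps^{-2}\int_\Omega\big(J-1-\mathcal W'(J)(1+\p_1d_1)\big)a_{3t}-\eps^{-2}\int_\Omega(v_3\p_1d_1-v_1\p_1d_3)a_{33}=O(\eps^3),
\]
because $|a_{3t}|\lesssim\eps$ and $|a_{33}|\lesssim\eps^2$. Initially $\mathcal E_1-\mathcal E_{12}+\mathcal E_2=O(\eps^{2s})$. By convexity,
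\[
\mathcal W(J)-(J-1)a_3+\tfrac12a_3^2\ge-C|a_3|^3,\qquad |a_3|^3\lesssim\eps^6 .
\]
It follows that $\|v-a_te_3\|_0^2\lesssim\eps^3$. One-dimensional interpolation with the $H^s$ bound now gives
\begin{equation}\label{vbar}
\|\bar v-a_te_3\|_{L^\infty}\lesssim\eps^{\frac32(1-\frac1{2s})}\le\eps^{6/5}=o(k^{-1}).
\end{equation}

\paragraph*{Step 3: Resonance}
Take $Y=1+a(t,1)$, $\Psi=e^{ikx_1+kx_3}$ and $\theta=1$. Then $Y''=b\,\fp(kt)$ with $\fp(t)=-\sum_n\frac{n\pi}2\mathsf g_n\sin2nt$, which satisfies the hypothesis of Lemma \ref{hill}.

By \eqref{per} and \eqref{vbar}, $|w|\le C_K/k$ on the upper surface. Integration along trajectories gives $|f_+-Y|\le C_K/k$. Thus \eqref{Wb} holds for $W=w$ and for $W=G:=F_1-e_1$.

We have $F_2=e_2$ and $\int\rho F_1\cdot\nabla\p_1\Psi=0$. Expanding $G\otimes G$, we see that \eqref{moment} becomes
\[
I''+(k^2+kY'')I=\int_{\DD_t}\rho\,(w\otimes w-G\otimes G):\nabla^2\Psi .
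\]
Lemma \ref{packet} and the last bound in \eqref{per} give
\[
k|I|+|I'|+\big|I''+(k^2+bk\,\fp(kt))I\big|\le C_Kk^{1/2-s}.
\]
At $t=0$ the sound wave is orthogonal to $\nabla\Psi$, and the rest of $u_0$ is divergence-free. Hence
\[
I'(0)=\alpha k\int_{\T^2}e^{ikx_1+k\alpha\cos kx_1}\sin kx_1\,dx'=(2\pi^2i+o(1))\,k^{1/2-s}.
\]
For large $b$ this contradicts Lemma \ref{hill}, applied with $q=k^{s-1/2}I$ and $\varpi=k$. \qed

\end{document}
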